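# A counting proof of the weak Tits alternative for buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karpinski, Osajda and Przytycki proved that a group acting geometrically by type-preserving automorphisms on a building is virtually abelian or contains a non-abelian free group. We give a short combinatorial proof. The main step is to count chambers in a panel. We use no ergodic theory, no CAT(0) geometry, no Tits alternative for linear groups, and nothing about buildings beyond their definition.

## 1. Introduction

Write $F_2$ for the free group of rank two.

**Theorem** (Karpinski–Osajda–Przytycki [KOP, Theorem A]). *Let $G$ act properly and cocompactly by type-preserving automorphisms on a building. Then $G$ is virtually abelian or contains $F_2$.*

### Previous work

The theorem was known earlier for Coxeter groups (de la Harpe [H]; see also [NV]), Euclidean buildings (Ballmann–Brin [BB]), right-angled buildings (Sageev–Wise [SW]) and two-dimensional buildings (Osajda–Przytycki [OP1, OP2]).

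I know of two proofs in full generality, both in [KOP]. The main one applies Poincaré recurrence to a Markov measure on bi-infinite galleries, following [BB, OP1]. The other is due to Caprace and is outlined in the appendix of [KOP]. It uses rank rigidity and the structure theory of CAT(0) spaces, and it still needs the argument of [BB] in the Euclidean case.

### What is new

The contribution of this paper is a simpler proof. I keep the plan of [BB, KOP], which is to find galleries of periodic reduced type that return to the orbit of a branching panel. The tools used to carry it out are replaced as follows.

| Step | In [KOP] | Here |
|---|---|---|
| Galleries return | Markov measure, Borel fundamental domain, Poincaré recurrence | One inequality between finite sums (Lemma 1) |
| A periodic reduced word exists | Existence of a wall parallel to a given wall, quoted from Davis–Shapiro and Caprace–Przytycki | Pigeonhole and parity (Lemma 3) |
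| Finite factors | Product decomposition of buildings | Reduction modulo a finite normal subgroup (§5) |
| Thin buildings | Tits's theorem on linear groups, the CAT(0) Davis complex, the solvable subgroup theorem | A short argument with reflection subgroups (Lemma 5) |

No result of [KOP] is used. Apart from elementary group theory, the only inputs are the three standard facts about Coxeter groups in §2. The same proof covers non-cocompact actions of finite covolume (§6).

## 2. Conventions

Let $(W,S)$ be a Coxeter system with length function $\ell$. We use the definition of a building given in [KOP].

A *building* of type $(W,S)$ is a set $\Delta$ of *chambers*, partitioned for each $s\in S$ into *$s$-panels* of at least two chambers each, together with a map $\delta\colon\Delta\times\Delta\to W$ satisfying (B) below. A *gallery of type* $s_1\cdots s_n$ is a sequence $c_0,\dots,c_n$ in which $c_{i-1}$ and $c_i$ are distinct chambers of a common $s_i$-panel.

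**(B)** If $f$ is a reduced word, then $\delta(x,y)=f$ in $W$ if and only if there is a gallery of type $f$ from $x$ to $y$.

Galleries of every type start at every chamber. A panel is *branching* if it has at least three chambers. A letter $s\in S$ is *branching* if some $s$-panel is.

Fix $G$ and $\Delta$ as in the theorem. Thus $G$ preserves $\delta$ and has finitely many orbits of chambers, and every set $\{g\in G:\ell(\delta(c,gc))\le r\}$ is finite. It follows that balls in $\Delta$ are finite. Hence $S$, all panels and all panel stabilisers are finite.

A *reflection* is a conjugate of an element of $S$. Give the edge $\{w,ws\}$ of the Cayley graph of $(W,S)$ the *type* $s$ and the *label* $wsw^{-1}$. Left multiplication by $x\in W$ preserves types and conjugates labels by $x$. We use the following facts.

**(F1)** The set of labels occurring an odd number of times on an edge path depends only on the endpoints of the path. It is empty only if the endpoints coincide [Bo, Ch. IV, §1.4].

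**(F2)** $W$ has a torsion-free normal subgroup $W_0$ of finite index. This is Selberg's lemma applied to the geometric representation [Da, §6.12].

**(F3)** A subgroup of $W$ generated by reflections is a Coxeter group, possibly of infinite rank [De, Dy].

Fact (F3) is needed only to reprove the classical Lemma 5.

## 3. Free subgroups by counting

**Lemma 1.** *Let $c$ be a chamber of a branching $s$-panel $\sigma$, and let $f$ be any word. Then for some $g\in G$ and $n\ge0$ there is a gallery of type $(fs)^nf$ from $gc$ to $c$.*

*Proof.* For a $G$-invariant set $A\subseteq\Delta$ and a word $h$, let $Ah$ be the set of last chambers of galleries of type $h$ that start in $A$. This set is again $G$-invariant. Put
$$\operatorname{vol}(A)=\sum_{a\in G\backslash A}\frac1{|G_a|}.$$
Fix $t\in S$. By the orbit–stabiliser formula,
$$\operatorname{vol}(A)=\sum_\tau\frac{|A\cap\tau|}{|G_\tau|},$$
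where $\tau$ runs over representatives of the orbits of $t$-panels.

If $|A\cap\tau|$ is $0$, $1$, or at least $2$, then $|At\cap\tau|$ is respectively $0$, $|\tau|-1$, or $|\tau|$. Therefore:

$(*)$ *We have $\operatorname{vol}(At)\ge\operatorname{vol}(A)$. If equality holds, then $A$ contains every branching $t$-panel that it meets.*

Now take $A=\bigcup_{n\ge0}(Gc)(fs)^n$ and $B=Af$. Then $Bs\subseteq A$, so applying $(*)$ letter by letter gives
$$\operatorname{vol}(A)\le\operatorname{vol}(B)\le\operatorname{vol}(Bs)\le\operatorname{vol}(A).$$
Equality holds throughout. In particular $Bs=A$. Since $c\in A$, the set $B$ meets $\sigma$. By the equality case of $(*)$, it contains $\sigma$. Thus $c\in B$, which is the assertion. ∎

**Proposition 2.** *Suppose that $s$ is branching, and that $f$ is a non-empty palindromic word such that $(fs)^n$ is reduced for all $n$. Then $G$ contains $F_2$.*

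*Proof.* Call a gallery *good* if it has type $(fs)^nf$ for some $n\ge0$. Reverses and $G$-translates of good galleries are good. Two good galleries joined by one step of type $s$ form a good gallery. The words $(fs)^nf$ and $(fs)^{n+1}$ are reduced and non-empty, so $(fs)^nf\notin\{1,s\}$ in $W$. By (B), the two ends of a good gallery never lie in the same $s$-panel.

Let $c_1,c_2,c_3$ be distinct chambers of an $s$-panel $\sigma$. Lemma 1 gives $g_1,g_2,g_3\in G$ and a good gallery from $g_ic_i$ to $c_i$ for each $i$. Reversing or translating it, we get good galleries from $c_i$ to $g_ic_i$ and from $c_i$ to $g_i^{-1}c_i$.

Consider a product
$$h=g_{i_1}^{\pm1}\cdots g_{i_m}^{\pm1},\qquad m\ge1,\quad i_j\ne i_{j+1}\text{ for all }j. \tag{1}$$
By induction on $m$, there is a good gallery from $c_{i_1}$ to $hc_{i_m}$. Indeed, to append $g_i^{\pm1}$ with $i\neq i_m$, step from $hc_{i_m}$ to $hc_i$ and then follow a good gallery to $hg_i^{\pm1}c_i$. Hence $hc_{i_m}\notin\sigma$, and so $h\ne1$.

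Put $a=g_1g_2$ and $b=g_3ag_3^{-1}$. Since $b^n=g_3a^ng_3^{-1}$, every non-empty alternating product of non-zero powers of $a$ and $b$ has the form (1). So $a$ and $b$ freely generate a free group. ∎

## 4. Finding the palindrome

**Lemma 3.** *Suppose that $s_0\in S$ has infinitely many conjugates. Then there are a letter $s\in S$ conjugate to $s_0$ and a non-empty palindromic word $f$ such that $(fs)^n$ is reduced for all $n$.*

The idea of reflecting a shortest path between two walls comes from [KOP]. Sorting walls by means of $W_0$ is a familiar device [DJ, NV, F].

*Proof.* Some coset of $W_0$ contains two distinct conjugates of $s_0$. Fix such a coset. Call the conjugates of $s_0$ in it *red*, and call an edge red if its label is red. If $p$ and $q$ are red, then $pq\in W_0$ and $pqp$ is red. In particular, each red reflection permutes the red edges.

Choose a shortest edge path $e_0e_1\cdots e_k$ whose first and last edges have distinct red labels, say $p$ and $q$. None of $e_1,\dots,e_{k-1}$ is red, since its label would differ from $p$ or from $q$ and give a shorter such path. Write the type of the path as $sut$, where $s,t\in S$ and $u$ is a word of length $k-1$. Then $s$ is conjugate to $p$, and hence to $s_0$. Put $f=ut\bar u$, where $\bar u$ is $u$ read backwards.

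Let $L$ be the path of type $s(fs)^n$ that begins with $e_0$. It has $2nk+1$ edges. If $y$ is the terminal vertex of $e_0$, then $p=ysy^{-1}$ and $q=yfy^{-1}$. So the edges of $L$ in positions $0,k,2k,\dots,2nk$ have the red labels
$$p,\quad q,\quad qpq,\quad\dots,\quad (qp)^{2n}p .$$
These labels are distinct, because $qp\in W_0\setminus\{1\}$ has infinite order. The other edges of $L$ are $\langle p,q\rangle$-translates of $e_1,\dots,e_{k-1}$, so they are not red.

Thus $2n+1$ red labels occur exactly once each on $L$. By (F1), they all occur on every path with the same endpoints. By the minimality of $k$, edges with distinct red labels are at least $k$ positions apart on any path. So every path with these endpoints has at least $2nk+1$ edges. Hence $s(fs)^n$ is reduced, and so is $(fs)^n$. ∎

The next lemma is well known; compare [C, Corollary 4.2].

**Lemma 4.** *If $s,t\in S$ are conjugate and $s$ is branching, then $t$ is branching.*

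*Proof.* Write $sv=vt$ with $v\in W$. Replacing $v$ by $sv$ if necessary, assume that $\ell(sv)>\ell(v)$. Spell $v$ as a reduced word. Then $sv$ and $vt$ are reduced words for the same element.

Let $c_1,c_2,c_3$ be distinct chambers of an $s$-panel, and choose $d_1$ with $\delta(c_1,d_1)=v$. For $i=2,3$ there is a gallery of type $sv$ from $c_i$ to $d_1$. By (B) there is also one of type $vt$; let $d_i$ be its penultimate chamber. Then $d_1,d_2,d_3$ lie in one $t$-panel. They are distinct, because $\delta(c_i,d_j)$ is $v$ for $i=j$ and is $sv$ for $i\ne j$. ∎

## 5. Proof of the theorem

We need the classical case of $W$ itself [H, NV]. For completeness, here is a short proof, in the spirit of the trees of walls used in [DJ, NV, F].

**Lemma 5.** *$W$ is virtually abelian or contains $F_2$.*

*Proof.* For each coset $C$ of $W_0$ that contains a reflection, let $D_C$ be the subgroup generated by the reflections in $C$. Its image in $W/W_0$ has order $2$, so its finite subgroups have order at most $2$. By (F3) it is a Coxeter group, so it must be a free product of groups of order $2$.

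If some $D_C$ has three or more free factors, it contains $F_2$. Otherwise each $D_C$ is $\mathbb Z/2$ or the infinite dihedral group $D_\infty$, and $\operatorname{Aut}(D_C)$ is trivial or isomorphic to $D_\infty$. Conjugation by $W_0$ preserves each $C$. It therefore gives a homomorphism from $W_0$ to the virtually abelian group $\prod_C\operatorname{Aut}(D_C)$.

This homomorphism is injective. Indeed, an element $z$ of its kernel commutes with all reflections. A path from $1$ to $z$, followed by its $z$-translate, then carries every label an even number of times. So $z^2=1$ by (F1), and $z=1$ because $W_0$ is torsion-free. ∎

We now prove the theorem.

**Case 1: some branching letter has infinitely many conjugates.** Lemma 3 gives a letter $s$ and a palindrome $f$, and $s$ is branching by Lemma 4. By Proposition 2, $G$ contains $F_2$.

**Case 2: the set $R$ of all conjugates of branching letters is finite**, possibly empty. We show that $G$ and $W$ differ only by finite kernels and finite index.

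The normal subgroup $N=\langle R\rangle$ of $W$ is finite, by Dietzmann's argument. Namely, a shortest expression of an element as a product of members of $R$ has no repeated factor, because
$$r\,r_1\cdots r_m\,r=(rr_1r)\cdots(rr_mr).$$

Let $\bar\delta$ be $\delta$ modulo $N$. We claim that $\bar\delta(x,z)=\bar\delta(x,y)s$ whenever $y$ and $z$ are distinct chambers of an $s$-panel. Put $w=\delta(x,y)$. If $\ell(ws)>\ell(w)$, then $\delta(x,z)=ws$ by (B). Otherwise some gallery of reduced type from $x$ to $y$ ends with a step $y',y$ of type $s$. If $z=y'$, then again $\delta(x,z)=ws$. If $z\ne y'$, then $\delta(x,z)=w$, and $s\in N$ because the panel contains the three chambers $y',y,z$. This proves the claim.

Thus $\bar\delta(x,y)$ is the image in $W/N$ of the type of *any* gallery from $x$ to $y$. Hence
$$\bar\delta(x,z)=\bar\delta(x,y)\,\bar\delta(y,z)\qquad\text{for all }x,y,z\in\Delta. \tag{2}$$

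Fix a chamber $c$. By (2), the formula $\rho(g)=\bar\delta(c,gc)$ defines a homomorphism $\rho\colon G\to W/N$. Its kernel is finite, because $N$ is finite and the action is proper. Its image has finite index: if $x_1,\dots,x_m$ represent the orbits of chambers, then every element of $W/N$ has the form
$$\bar\delta(c,gx_i)=\rho(g)\,\bar\delta(c,x_i).$$

Now apply Lemma 5. If $W$ contains $F_2$, then so do $W/N$ and its finite-index subgroup $\rho(G)$. Lifting two free generators gives $F_2\le G$.

If $W$ is virtually abelian, then $\rho(G)$ has a finitely generated abelian subgroup of finite index. Its preimage $H$ has finite index in $G$, is finitely generated, and has finite commutator subgroup. Each element of a finite generating set of $H$ therefore has finitely many conjugates in $H$, so its centraliser has finite index. The intersection of these centralisers is the centre of $H$. Hence $G$ is virtually abelian. ∎

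## 6. Finite covolume

The same proof gives a statement that is not in [KOP].

**Corollary of the proof.** *Let $\Delta$ be a building in which balls are finite. Let $G$ act on $\Delta$ by type-preserving automorphisms, with finite chamber stabilisers and*
$$\sum_{x\in G\backslash\Delta}\frac1{|G_x|}<\infty .$$
*Then $G$ is virtually abelian or contains $F_2$.*

*Proof.* The action is proper. Lemma 1 needs only $\operatorname{vol}(\Delta)<\infty$, so Case 1 is unchanged. In Case 2, cocompactness was used only to show that $\rho(G)$ has finite index. By (2) we have $\bar\delta(c,gx)=\rho(g)\bar\delta(c,x)$, so every chamber stabiliser lies in the finite group $\ker\rho$. The sum above is then finite only if there are finitely many orbits, and Case 2 applies as written. ∎
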